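# Exotic 4-manifolds with 3-handles, and stable symplectic structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yasui proved that every oriented 4-dimensional 2-handlebody can be modified to carry infinitely many smooth structures with equivalent genus functions. The modification preserves the homotopy type, the intersection form and the homology cobordism class of the boundary. We prove the same for every compact oriented 4-manifold with boundary, with no restriction on its handles, after connected sum with enough copies of $S^2\times S^2$. For 2-handlebodies we remove the orientability hypothesis, with no stabilization. The main step is to show that every closed oriented smooth 4-manifold becomes homeomorphic to a symplectic manifold after stabilization.

## 1. Introduction

Manifolds are smooth unless called topological. We write $H=S^2\times S^2$. The symbol $\approx$ denotes homeomorphism, preserving orientations when they are given. The *genus function* of $X$ assigns to each class in $H_2(X;\mathbb Z)$ the least genus of an embedded closed oriented surface representing it.

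### Known results

Yasui [Y] calls two 4-manifolds *HIHC-equivalent* if they are homotopy equivalent, have isomorphic intersection forms, and have homology cobordant boundaries. His main theorem [Y, Theorem 1.3] concerns oriented *2-handlebodies*, that is, handlebodies without 3- and 4-handles. It says that each is HIHC-equivalent to infinitely many pairwise exotic manifolds with equivalent genus functions. This strengthened results of Akbulut–Yasui [AY] and Gompf [G2]. Yasui also proves the conclusion for submanifolds of weak symplectic fillings [Y, Theorem 1.5]. To my knowledge these are the largest classes for which it was known.

For closed manifolds, Gompf [G1] realized every finitely presented group by a symplectic 4-manifold, without prescribing the stable diffeomorphism type. Broad existence theorems for infinitely many smooth structures are known for special fundamental groups; see for example [BSS]. Auckly [Au] points to the unproved statement that every stably smoothable 4-manifold is stably symplectic. Recent closed nonorientable exotic manifolds appear in [Ba].

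### New results

Let $X$ be compact with nonempty boundary. A smooth manifold $X'$ is a **modification** of $X$ if $X'\approx X\cup P$, where $P$ is a smooth cobordism from $\partial X$ that deformation retracts onto $\partial X$. By duality $P$ is a homology cobordism. So in the oriented case a modification is HIHC-equivalent to $X$. A modification of a modification is a modification, since homeomorphisms of 3-manifolds are isotopic to diffeomorphisms.

We say that $X$ has **property (E)** if it has infinitely many pairwise non-diffeomorphic modifications, any two of which are related by a homeomorphism that preserves the genus functions (and the orientations, if $X$ is oriented).

**Theorem A.** *Let $X$ be a compact connected 4-manifold with nonempty, possibly disconnected, boundary.*

1. *If $X$ is orientable, there is $k_0$ such that $X\#kH$ has property (E) for every $k\ge k_0$.*
2. *If $X$ is a 2-handlebody, orientable or not, then $X$ itself has property (E).*

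*In both cases the exotic manifolds can be chosen to have hyperbolic boundary and to embed smoothly in one another.*

Part 2 contains Yasui's theorem. Part 1 applies to manifolds outside both of his classes. Indeed, put $\pi=\pi_1X$. The group $H^3(X;\mathbb Z\pi)\cong H_1(X,\partial X;\mathbb Z\pi)$ is nonzero whenever $\partial X$ is disconnected or $\pi_1\partial X\to\pi$ is not onto. This happens, for instance, for every punctured closed manifold with $\pi\neq1$. In these cases $X\#kH$ is not homotopy equivalent to any 2-handlebody. For $k\geq1$ it also contains spheres of square $\pm2$, so it embeds in no weak symplectic filling.

The main ingredient is a theorem about closed manifolds with arbitrary fundamental group and arbitrary $w_2$.

**Theorem B.** *Every closed connected oriented 4-manifold $M$ is stably diffeomorphic to a symplectic manifold. Moreover, for some $k$, the manifold $M\#kH$ is homeomorphic to infinitely many pairwise non-diffeomorphic symplectic manifolds.*

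In particular, $M$ receives a degree one map from a symplectic manifold that is an isomorphism on $\pi_1$. Fine and Panov [FP] obtained maps of some positive degree. By doubling, every compact oriented 4-manifold with nonempty boundary embeds topologically in a closed symplectic 4-manifold. Mukherjee [Mu] proved this for 3-manifolds.

I do not prove that $k_0=0$ in general, and nonorientable manifolds with 3-handles are not treated.

**Sources of the methods.** Section 3 starts from the achiral Lefschetz fibrations of Etnyre–Fuller [EF]. It removes their negative critical points by the subtraction operation of [EKKOS], while controlling the bordism class in Kreck's stable classification. Section 4 passes to manifolds with boundary. Section 5 adapts the $W^+$-modification of [AY]. Section 6 follows the strategy of [Y] and [AR].

## 2. Standard tools

**Symplectic sums** [G1]. After rescaling, closed symplectic 4-manifolds can be summed along symplectic surfaces of equal genus and square zero, using any choice of normal framings. Signatures add, and symplectic surfaces away from the sum remain symplectic. A Lagrangian torus that is nonzero in real homology becomes symplectic after a small perturbation of the form.

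Changing the framing of a surface $\Sigma$ by a class in $H^1(\Sigma;\mathbb Z)$ changes a spin structure on $\Sigma\times D^2$ by its mod 2 reduction. So given spin structures on the two neighborhoods can be matched, and we always match them. A *sum torus* is a symplectic torus of square zero.

**Nuclei** [GM, G1, GS; see also Vi]. The nucleus $N$ is a regular neighborhood of a cusp fiber and a section in an elliptic K3 surface. It is simply connected and spin, has hyperbolic intersection form, and is bounded by a homology sphere. It contains a regular fiber $T$. The complement $K3\setminus N$ is a Milnor fiber. It is simply connected and contains two embedded spheres meeting transversely once.

There is a second nucleus $N'\subset K3\setminus N$, with fiber $T'$. For a suitable symplectic form, $T$, $T'$ and the section of $N$ are symplectic. The sections kill the meridians of the fibers, so $K3\setminus T$, $K3\setminus T'$ and $K3\setminus(N\cup T')$ are simply connected. A nucleus in a symplectic manifold is called *symplectic* if its fiber is symplectic.

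**Topological 4-manifolds.**

* **(F1)** Two compact simply connected spin 4-manifolds with the same homology sphere boundary and isomorphic intersection forms are homeomorphic rel boundary [Fr, Bo]. In particular, a closed simply connected spin 4-manifold of signature zero is homeomorphic to a sum of copies of $H$.
* **(F2)** The Kirby–Siebenmann invariant $\mathrm{ks}$ is additive under gluing along boundary components. A compact connected topological 4-manifold with $\mathrm{ks}=0$ becomes smoothable after summing with copies of $H$ [FQ, §§8.6, 10.2].

**Lemma 2.1.** *Let $T$ be a sum torus in a closed symplectic 4-manifold, and let $P_1,\dots,P_r$ be Stein domains. A small tubular neighborhood of $T$ can be replaced by a connected manifold containing disjoint copies of the $P_i$, so that the result is symplectic with $b^+>1$. Parallel copies of $T$ remain sum tori.*

*Proof.* Add to the list a Stein domain with $b^+\ge2$. Attach a Weinstein handle to the disk cotangent bundle of $T^2$ along the boundary of a cotangent fiber. The Lagrangian zero section now meets a sphere once. Join this domain and the $P_i$ by Weinstein 1-handles, and embed the result symplectically in a closed manifold [El]. Perturb the form to make the zero section symplectic, and sum it with $T$. ∎

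For closed oriented $Z$ with $b^+>1$, put $\|Z\|=\sum_{\mathfrak s}|SW_Z(\mathfrak s)|$. Summing with a homotopy sphere does not change this number [KMT].

**Lemma 2.2.** *Let $Z$ be closed and symplectic with $b^+>1$. Let $T\subset Z$ be a smooth torus of square zero whose class has infinite order. Let $K_n$ be knots with $|\Delta_{K_n}(z)|\to\infty$ for every $z\in S^1\setminus\{1\}$. Then the knot surgeries along $T$ satisfy $\|Z_{K_n}\|\to\infty$.*

*Proof.* The Seiberg–Witten polynomial $SW_Z\in\mathbb Z[H^2(Z)/\mathrm{Tor}]$ is nonzero by Taubes [Ta]. The knot surgery formula [FS, Su] gives $SW_{Z_K}=SW_Z\cdot\Delta_K(t)$, where $t$ corresponds to $2\,PD[T]$. Choose a unitary character $\rho$ with $\rho(SW_Z)\ne0$ and $\rho(t)\neq1$. Then
$$\|Z_{K_n}\|\ge|\rho(SW_Z)|\,|\Delta_{K_n}(\rho(t))|\to\infty.\qquad ∎$$

## 3. Closed manifolds

Fix a closed connected oriented $M$. Put $\pi=\pi_1M$, and let $u:M\to B\pi$ classify the universal cover $\widetilde M$.

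### 3.1. Bordism structures

In *Case I*, $\widetilde M$ is not spin. In *Case II*, $\widetilde M$ is spin, and then $w_2(M)=u^*w$ for some $w\in H^2(\pi;\mathbb Z/2)$.

A *structure* on an oriented manifold $Z$ is a map $v:Z\to B\pi$ together with, in Case II, a null-homotopy of $w_2(Z)+v^*w:Z\to K(\mathbb Z/2,2)$. Equivalently, it is a lift to the normal 1-type $\mathcal B\to BSO$ of $M$. Where $v$ is constant, a structure is no extra data in Case I and a spin structure in Case II.

Give $M$ a structure with $v=u$. Let $\Omega$ be the bordism group of closed structured 4-manifolds. Let $\Omega_0\subset\Omega$ be the subgroup represented by those with $v$ constant. It is generated by $\mathbb{CP}^2$ in Case I and by $K3$ in Case II, so the signature is injective on $\Omega_0$.

Call a compact connected structured 4-manifold *faithful* if $v$ is an isomorphism on $\pi_1$ and, in Case I, its universal cover is not spin. We use three facts.

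* **(B1)** An extension of a structure over cells of dimension at least 2 is unique up to isomorphism, if it exists. This holds because the fiber of $\mathcal B\to BSO$ is aspherical.
* **(B2)** Let $A\subset Z$ and $A'\subset Z'$ be compact codimension zero submanifolds of closed structured manifolds, with $A'\cong-A$ as structured manifolds. Then $(Z\setminus\operatorname{int}A)\cup(Z'\setminus\operatorname{int}A')$ represents $[Z]+[Z']$. A bordism is obtained by gluing $Z\times I$ to $Z'\times I$ along $A\times1$.
* **(B3)** (Kreck's stable classification [Kr].) Let $Z,Z'$ be faithful. Suppose a structure-preserving diffeomorphism $\partial Z\to\partial Z'$ makes $[Z\cup-Z']=0$ in $\Omega$. Then it extends to a diffeomorphism $Z\#aH\to Z'\#bH$ for some $a,b$. The boundaries may be empty.

### 3.2. Positive fibrations with controlled bordism class

Fix $g\geq3$ so large that there is a surface bundle over a closed surface with the following properties: its signature is nonzero, its fiber has genus $g$ and one boundary component, and it is trivialized along the boundary. Such bundles exist for large $g$. There are bundles with closed fiber and nonzero signature [EKKOS, Theorem 1], the signature depends only on the class in $H_2$ of the mapping class group, and this class lifts to the bordered mapping class group by Harer stability [Har].

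Let $\Sigma$ be a closed connected structured surface with a point $p$. A *null subsurface* is a compact connected subsurface $R\subset\Sigma\setminus\{p\}$ of genus at least 3 on which $v$ is null-homotopic. In Case II it carries a spin structure, with quadratic form $q$.

For a simple closed curve $c\subset\Sigma$, let $A_\pm(c)$ be the neighborhood of a positive or negative Lefschetz fiber with vanishing cycle $c$. It is $\Sigma\times D^2$ with one 2-handle attached. Reflection of $D^2$ identifies $A_+(c)$ with $-A_-(c)$.

Call $c$ *admissible* if it lies in the interior of a null subsurface and the structure on $\Sigma$ extends over $A_+(c)$, or equivalently over $A_-(c)$. For a curve in a null subsurface, the extension always exists in Case I. In Case II it exists exactly when $q(c)=1$, because the handle framing differs from the surface framing by $\pm1$.

A *block* is a structured 4-manifold $L$ with a Lefschetz fibration $L\to B$ over a closed connected surface, such that:

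* the fiber is $\Sigma$ with its given structure, and all critical points are positive;
* the fibration is trivialized near $p$, and $v$ is null-homotopic on the section $p\times B$;
* $[L]\in\Omega_0$.

**Lemma 3.1.** *Every admissible curve $c$ is a vanishing cycle of some block $L_c$. If $\Sigma$ has a null subsurface of genus $g$ with connected boundary, then there is a block $L_0$ of positive signature.*

*Proof.* Let $R$ be the relevant null subsurface, and homotope $v$ to be constant on it. In Case II, let $\Gamma\le\mathrm{Mod}(R)$ consist of the mapping classes rel boundary that lift to automorphisms of the spin structure equal to the identity near $\partial R$. Such a lift is unique. The group $\Gamma$ has finite index, since there are finitely many spin structures rel boundary. An $R$-bundle with monodromy in $\Gamma$ has a spin structure on its vertical tangent bundle, and this is a product along $\partial R$. In Case I, put $\Gamma=\mathrm{Mod}(R)$ and ignore all spin structures below.

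We first construct a fibration $E\to B$ with fiber $R$.

Suppose $c$ is admissible. The spin structure of $R$ extends over the Lefschetz fibration $E_+\to D^2$ with fiber $R$ and single vanishing cycle $c$. Its restriction over $\partial D^2$ gives a lift of the Dehn twist $t_c$, so $t_c\in\Gamma$. Putman [Pu, Theorem A] proved that, in genus at least 3, a power of a Dehn twist lying in a finite index subgroup vanishes in the rational first homology of that subgroup. Hence
$$t_c^{\,n}\prod_i[\alpha_i,\beta_i]=1\qquad\text{for some }n\geq1\text{ and }\alpha_i,\beta_i\in\Gamma .$$
This relation defines a positive Lefschetz fibration $E\to B$ over a closed surface, with $\partial E=\partial R\times B$.

For $L_0$, take instead an $R$-bundle of nonzero signature. Pass to a finite cover of the base so that the monodromy lies in $\Gamma$, and orient the base so that the signature is positive.

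In both cases give $B$ a spin structure that extends over a 3-dimensional handlebody $J$. Together with the vertical spin structure, this gives a spin structure on $E$ away from the singular fibers. By uniqueness of the lift of $t_c$, it extends over the copies of $E_+$. It is a product on $\partial R\times B$.

Put $R'=\Sigma\setminus\operatorname{int}R$ and $L=E\cup(R'\times B)$, with the product structure on the second piece. Attaching $R'\times J$ to $L\times I$ gives a structured bordism from $L$ to $E\cup(\partial R\times J)$, on which $v$ is constant. Thus $[L]\in\Omega_0$. The map $v$ is constant on $p\times B$, and $\sigma(L)=\sigma(E)$ by Novikov additivity. ∎

### 3.3. A symplectic representative

**Proposition 3.2.** *For every $m\geq0$ there is a closed structured symplectic manifold $S_2$ with $[S_2]=[M]$. It contains disjoint symplectic nuclei $N_0,\dots,N_m$ on which $v$ is constant, and the exterior of any subcollection of them is faithful.*

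*Proof.* **Step 1: an achiral fibration.** Etnyre and Fuller, in the proof of their main theorem [EF], give a decomposition
$$M=W\cup(S^1\times D^3).$$
Here $W\to S^2$ is an achiral Lefschetz fibration whose fiber $F$ has connected boundary, and it restricts to the projection on $\partial W=S^1\times S^2$. We take the critical values to be distinct. The map $\pi_1F\to\pi_1W=\pi$ is onto, with kernel normally generated by the vanishing cycles.

Restrict the structure of $M$ to the framed surface $F$, and extend it as a product over $F\times D^3$. On $\partial F\times D^3=S^1\times D^3$ it agrees with the structure of $M$, because the framing of $F$ restricts to the product framing there. So we can attach a suitably oriented $F\times D^3$ to $M\times I$. This gives a structured bordism from $M$ to
$$W\cup(-F\times S^2).$$
This manifold is an achiral Lefschetz fibration whose fiber is the double $DF$. On $DF$, the map $v$ is the fold map $DF\to F$ followed by $u$.

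Sum it with the spin manifold $\Sigma_g\times S^2$ along sections $\mathrm{pt}\times S^2$, where $\Sigma_g$ is closed of genus $g$. We obtain an achiral Lefschetz fibration $Z_0\to S^2$ with fiber $\Sigma=DF\#\Sigma_g$. By (B2), $[Z_0]=[M]$. Let $\Sigma_0\subset\Sigma$ be the punctured summand $\Sigma_g$, and choose $p$ in its interior. Along $\Sigma_0$ the fibration is trivial and $v$ is constant.

**Step 2: admissible curves.** The map $v_*:\pi_1\Sigma\to\pi$ is onto. Its kernel is normally generated by finitely many simple closed curves:

* the vanishing cycles, which lie in $F$;
* the doubles of a system of arcs cutting $F$ into a disk;
* standard generators of $\pi_1\Sigma_0$.

Each such curve $\gamma$ lies in a null subsurface. Take $\Sigma_0$ in the last case, and a neighborhood of the union of $\Sigma_0$, $\gamma$ and a connecting arc in the others. Then remove a disk about $p$.

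The vanishing cycles are admissible, since the structure extends over $Z_0$. Suppose, in Case II, that another curve $\gamma$ on the list has $q(\gamma)=0$. Choose a one-holed torus in $\Sigma_0\setminus\{p\}$ disjoint from $\gamma$. It contains a simple closed curve $\delta$ with $q(\delta)=1$, because $q(a)+q(b)+q(a+b)=1$ for a symplectic basis $a,b$. Replace $\gamma$ by $\delta$ and by a band sum of $\gamma$ and $\delta$ within the null subsurface. Both are admissible.

Thus $\ker v_*$ is normally generated by admissible curves $\gamma_1,\dots,\gamma_r$.

**Step 3: removing the negative critical points.** For each negative critical point of $Z_0$, with vanishing cycle $c$, remove $A_-(c)$ and glue in $L_c\setminus\operatorname{int}A_+(c)$. The structures match by (B1). Then fiber sum with $L_{\gamma_1},\dots,L_{\gamma_r}$ and with a positive number of copies of $L_0$. Use the identity of $\Sigma$ in all gluings.

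The result is a Lefschetz fibration $Z_1\to B$ with only positive critical points, over a surface of some genus $h\geq1$. By (B2), $[Z_1]-[M]\in\Omega_0$. Using enough copies of $L_0$, we arrange that
$$\sigma(Z_1)>\sigma(M)+16(m+2).$$
The section $s=p\times B$ has square zero, and $v|_s$ is null-homotopic. By the Thurston–Gompf theorem [GS, Theorem 10.2.18], $Z_1$ has a symplectic form for which $s$ is symplectic.

The group $\pi_1Z_1/\langle\!\langle\pi_1s\rangle\!\rangle$ is a quotient of $\pi_1\Sigma$ in which every $\gamma_i$ dies. The surjection $\pi_1\Sigma\to\pi$ factors through it. So $v$ induces an isomorphism
$$\pi_1Z_1/\langle\!\langle\pi_1s\rangle\!\rangle\cong\pi.\tag{1}$$

**Step 4: killing the base group.** Perform knot surgery on $T\subset K3$ using a fibered knot of genus $h-1$. The result $K^*$ is symplectic and homeomorphic to $K3$ [FS]. Since this surgery is a symplectic sum, the section becomes a symplectic surface of genus $h-1$ and square $-2$. Smoothing its intersection with a parallel fiber gives a symplectic surface $s'$ of genus $h$ and square zero. The cusp fiber meets $s'$ transversely once, so $K^*\setminus s'$ is simply connected. The sum torus $T'$ is disjoint from $s'$.

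Let $S_1$ be the symplectic sum of $Z_1$ and $K^*$ along $s$ and $s'$. It is structured, with $v$ constant on the $K^*$ side, and $[S_1]-[M]\in\Omega_0$. By (1) and van Kampen's theorem, $v$ identifies $\pi_1S_1$ with $\pi$. Also $\sigma(S_1)>\sigma(M)+16(m+1)$.

**Step 5: correcting the signature.** Take $j$ parallel copies of $T'\subset S_1$. Sum each with a K3 surface along its torus $T'$. Each summand contributes a symplectic nucleus $N$ and lowers the signature by 16.

* In Case II, take $j=(\sigma(S_1)-\sigma(M))/16$. This is an integer because $[S_1]-[M]\in\Omega_0$, and it is at least $m+1$.
* In Case I, take $j=m+1$. Then blow up away from the nuclei until the signature is $\sigma(M)$. At least one blow-up occurs.

Call the result $S_2$. The class $[S_2]-[M]$ lies in $\Omega_0$ and has signature zero, so it vanishes.

The tori used have trivial image in $\pi_1S_1$, and both $K3\setminus T'$ and $K3\setminus(N\cup T')$ are simply connected. So the exterior of any collection of the new nuclei has fundamental group $\pi$. In Case I it contains an exceptional sphere. Hence it is faithful. ∎

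### 3.4. Absorbing the stabilizations

Let $DN=N\cup-N$. By (F1), $DN\approx 2H$. Connected sums with $DN$ are always taken in the half $-N$.

**Proposition 3.3.** *For every $m\geq0$ there are an integer $k$, a closed symplectic manifold $S$ with disjoint symplectic nuclei $N_1,\dots,N_m$, and a homeomorphism*
$$S\approx M\#kH\#m\,DN$$
*that carries the $N_i$ onto the halves $N$ of the summands $DN$.*

*Proof.* Take $S_2$ from Proposition 3.2, and let $S_2^\circ$ be the exterior of $N_1,\dots,N_m$. Both $S_2^\circ$ and $M^\circ=M\#m(-N)$ are faithful, and they have the same boundary. By (B2),
$$[S_2^\circ\cup-M^\circ]=[S_2]-[M\#m\,DN]=0 .$$
So (B3) gives a diffeomorphism rel boundary
$$S_2^\circ\#aH\cong M^\circ\#bH.\tag{2}$$

Apply Proposition 3.2 also to $S^4$. It gives a closed simply connected spin symplectic manifold $S_*$ of signature zero that contains a symplectic nucleus. The fiber of this nucleus has simply connected complement.

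Sum $a$ copies of $S_*$ with $S_2$ along parallel fibers of the remaining nucleus $N_0$, and call the result $S$. This replaces $N_0$ by a simply connected spin manifold with the same boundary, signature zero, and $b_2=2+a\chi(S_*)$. By (F1), that manifold is homeomorphic rel boundary to $N_0\#a'H$, where $a'=a\chi(S_*)/2\ge a$.

So the exterior of $N_1,\dots,N_m$ in $S$ is homeomorphic rel boundary to $S_2^\circ\#a'H$. Apply (2) and glue the nuclei back in. ∎

**Proof of Theorem B.** The stable diffeomorphism is (2) with $m=0$.

For the second assertion, apply Proposition 3.3 with $m=1$. Perform knot surgery on the fiber of $N_1$ using the sum of $n$ figure-eight knots. These knots are fibered, so the results are symplectic. The surgered nucleus is simply connected and spin with unchanged intersection form. By (F1), the results are therefore homeomorphic to $S\approx M\#(k+2)H$.

The Alexander polynomials are $(3-z-z^{-1})^n$. By Lemma 2.2 we obtain infinitely many oriented diffeomorphism types, hence infinitely many unoriented ones. ∎

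## 4. Manifolds with boundary

Call a compact connected oriented $V$ with nonempty boundary **well capped** if it embeds in a closed symplectic 4-manifold as follows: each component $U$ of its exterior has connected boundary, and contains a sum torus $T$ with $U\setminus T$ simply connected. For example, $B^4\subset K3$ is well capped.

**Proposition 4.1.** *Let $X$ be compact, connected and oriented, with nonempty boundary. There is a well capped $V$ such that, for all large $k$, the manifold $X\#kH$ is homeomorphic to $V$ with 1- and 2-handles attached. Each 1-handle has both feet on the same component of $\partial V$.*

*Proof.* Let $Y_1,\dots,Y_r$ be the components of $\partial X$, with disjoint collars $A_j\subset X$. Cap each $Y_j$ with a simply connected 4-manifold $K_j$ to obtain a closed manifold $M$.

Apply Proposition 3.3 with $m=2r$. Place one summand $DN$ in each $A_j$ and one in each $K_j$. Place the summands $H$ in $X\setminus\bigcup A_j$. We regard
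$$\widehat A_j=A_j\#DN,\qquad\widehat K_j=K_j\#DN$$
as topological submanifolds of the symplectic manifold $S$. Each contains a smooth symplectic nucleus. Let $N_j$ denote the one in $\widehat A_j$.

The constructions below take place separately for each $j$, so we usually drop the index.

**Step 1: a smooth neighborhood of $\widehat K$.** Put $O=\operatorname{int}(\widehat A\cup\widehat K)\setminus N$, with the smooth structure inherited from $S$. It is the interior of a compact simply connected topological manifold, and $O\setminus\widehat K$ is connected.

Choose a compact connected smooth neighborhood $U_0\subset O$ of $\widehat K$, and put $E=O\setminus\operatorname{int}U_0$. By drilling arcs out of $U_0\setminus\widehat K$ we make $E$ connected. Then $\partial U_0$ is connected, because $O$ is simply connected.

The group $\pi_1E$ is finitely generated, since $E$ is a compact topological manifold with some boundary components removed. Enlarge $U_0$ by 1-handles in $E$ that represent generators. This does not change $\pi_1E$, and it makes $\pi_1\partial U_0\to\pi_1E$ onto.

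Van Kampen's theorem now shows that $\pi_1U_0$ is normally generated by the kernel of that map. Finitely many elements of the kernel suffice. Represent them by disjoint circles in $\partial U_0$. These bound generically immersed disks in $E$, with $d$ double points in total.

**Step 2: making the neighborhood simply connected.** Sum $d$ copies of $K3$, along their tori $T$, with parallel fibers of $N$. This replaces $N$ by a simply connected spin manifold $N^+$ with the same boundary. It replaces $\widehat A$ by $A\#L$, where $L=N^+\cup-N$ is closed, simply connected and spin.

The manifold $N^+$ is disjoint from our disks. It contains $d$ disjoint pairs of spheres, each pair meeting transversely once. Join each double point of the disks by an arc to the intersection point of one pair. Choose the arcs disjoint, with interiors missing all the surfaces.

The boundary of a ball around such an arc meets the surfaces in a split union of two Hopf links. Since the unoriented Hopf link is isotopic to its mirror, this link bounds two disjoint annuli in the ball, each joining the two Hopf links. Replace the four local sheets by these annuli. This sums one sphere into each sheet at the double point and removes the double point.

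We obtain disjoint embedded disks. Let $U$ be the union of $U_0$ with their tubular neighborhoods. Then $U$ is smooth and simply connected, has connected boundary, and satisfies
$$\widehat K\subset\operatorname{int}U\subset U\subset\operatorname{int}\big((A\#L)\cup\widehat K\big).$$
The fiber of the nucleus in $\widehat K$ is a sum torus. Its complement in $U$ is simply connected, since the section kills its meridian.

Let $V$ be the exterior of $U_1,\dots,U_r$ in the new symplectic manifold. It is connected because each $\partial U_j$ is connected. Thus $V$ is well capped.

**Step 3: smoothing.** Put $Q=U\setminus\operatorname{int}\widehat K$. This is a connected topological cobordism between $\partial U$ and $Y$, contained in $A\#L$. For some $k$ we have
$$V\cup\bigcup_jQ_j\approx X\#kH\#L_1\#\cdots\#L_r .$$
Both $U$ and $\widehat K$ are smoothable, so $\mathrm{ks}(Q)=0$. By (F2), $Q'=Q\#(-L)\#aH$ has a smooth structure for some $a$.

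By (F1), $L\#(-L)$ is homeomorphic to a sum of copies of $H$. So the smooth manifold $X'=V\cup\bigcup_jQ_j'$ is homeomorphic to $X\#k'H$ for some $k'$.

Inside $X'$, the cobordism $Q'$ lies in the connected sum of the collar $A$ with a closed simply connected manifold. Hence every arc in $Q'$ with ends in $Y$ is homotopic in $X'$, rel ends, into $Y$.

**Step 4: trading handles.** Decompose $Q'$ relative to $Y$ into handles of index 1, 2 and 3. For each 1-handle, choose an arc in $Y$ joining its feet so that the resulting loop is null-homotopic in $X'$. Take these arcs embedded and disjoint. The union of $Y\times I$ and the 1-handles is then the boundary sum of $Y\times I$ with copies of $S^1\times B^3$ whose cores are null-homotopic in $X'$.

Do surgery on these cores, with framings chosen so that each surgery adds a summand $H$ to $X'$. With either framing, the surgery turns $S^1\times B^3$ into $S^2\times D^2$. So each 1-handle is replaced by a 2-handle.

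The new cobordism has only 2- and 3-handles relative to $Y$. Relative to $\partial U$ it therefore has only 1- and 2-handles. This proves the proposition for one value of $k$. Each further summand $H$ is added by two 2-handles. ∎

## 5. Replacing the 2-handles

A *pseudo-handle* is a compact contractible 4-manifold $G$ with a parametrized solid torus $S^1\times D^2\subset\partial G$ that gives the Seifert framing of its core knot. It can be attached in place of a 2-handle, using the same attaching map. We orient $G$ so that the solid torus has the same orientation as in the standard handle $D^2\times D^2$.

The *mirror* $\overline G$ is obtained by composing the parametrization with a reflection of $D^2$. The *sum* $G+G'$ is the boundary sum, with the connected sum of the two knots. The standard handle is a unit for this sum.

Write $G\le G'$ if there is an embedding $G\to G'$ respecting the parametrized solid tori. This relation is preserved by mirrors. It is also preserved by sums, because a sum is glued along 3-balls in the solid tori.

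We start from the Akbulut cork $W_1$. It has a Kirby diagram consisting of a dotted unknot $a$ and a 0-framed unknot $b$ with linking number one. It has a Stein structure in which a meridian $\mu$ of $a$ is Legendrian with $tb(\mu)=0$ [AM].

Attach a 0-framed 2-handle along $\mu$. It cancels $a$ and leaves the 0-framed unknot $b$, so the result is $S^2\times D^2$. In particular, this framing of $\mu$ is its Seifert framing.

Let $G_1=(W_1,\mu)$, with the Stein orientation. Let $G_p$ be the sum of $p$ copies of $G_1$, and put $G_p^*=G_p+\overline{G_p}$.

**Lemma 5.1.**

1. *Suppose $X$ is obtained from a compact manifold by attaching 2-handles along a link. Replacing these handles by copies of $G_p$ or $G_p^*$ gives a modification of $X$.*
2. *$G_p^*\le G_p$ and $\overline{G_p^*}\le G_p$.*
3. *Let $P(p,n)$ be $B^4$ with $G_p$ attached along an $n$-framed unknot. Then $P(p,n)$ is Stein if $p\ge n+2$.*

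*Proof.* (1) Exchanging the dot and the zero gives a contractible manifold $W_1'$ with the same boundary as $W_1$. In $W_1'$ the knot $\mu$ bounds the cocore of the 2-handle, and the exterior of this disk is $S^1\times B^3$.

Take mirrors and boundary sums. For $G=G_p$ or $G_p^*$, we obtain a contractible $G'$ with $\partial G'=\partial G$ in which the knot bounds a disk whose exterior is a homotopy circle. So $G'$ is a standard 2-handle together with a piece that is glued along the belt region and deformation retracts onto it. Replacing 2-handles by $G'$ therefore gives a modification. By (F1), $G\approx G'$ rel boundary.

(2) Embed $W_1\cup(\text{2-handle along }\mu)=S^2\times D^2$ in $S^4$. The exterior of the 2-handle is a 4-ball containing $W_1$. The neighborhood of $\mu$ is an unknotted 0-framed solid torus in the boundary of this ball. Hence $G_1\le D^2\times D^2$.

It follows that $\overline{G_p}\le D^2\times D^2$. Adding $G_p$ on either side gives both claims.

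(3) View $B^4$ as a 2-handle attached to $G_p$ along its knot. The framing is $n$, since this is the square of a generator of $H_2(P(p,n))$. The manifold $G_p$ is Stein. The formula $tb(K\#K')=tb(K)+tb(K')+1$ [EH] shows that its knot has a Legendrian representative with $tb=p-1$. Stabilize it until $tb=n+1$, and apply Eliashberg's handle criterion [GS, Chapter 11]. ∎

**Proposition 5.2.** *Let the oriented manifold $X$ be obtained from a well capped $V$ by attaching 1- and 2-handles, where each 1-handle has both feet on one component of $\partial V$. Let $X(G_p)$ be the result of replacing these 2-handles by $G_p$, compatibly with the orientation. For large $p$, the manifold $X(G_p)$ embeds in a closed symplectic 4-manifold so that each component of its exterior contains a sum torus.*

*Proof.* Start with the given embedding of $V$, and embed the 1-handles in an exterior collar. Let $V'$ be their union with $V$. The attaching circles $\ell_i$ of the 2-handles bound generically immersed disks in the exterior of $V'$, missing the sum tori. Blow up all double points. This gives disjoint embedded 2-handles $h_i$ along the $\ell_i$, with some framings $\phi_i$. Write the required framings as $\phi_i+n_i$.

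Take $p\ge1$ with $p\ge n_i+2$ for all $i$. By Lemmas 5.1(3) and 2.1, we can insert a copy of $P(p,n_i)$ in the exterior component adjacent to $h_i$. Join it to that boundary component by a thickened arc. We have now embedded
$$\Big(V'\cup\bigcup_ih_i\Big)\natural P(p,n_1)\natural P(p,n_2)\natural\cdots.\tag{3}$$

In the boundary of $V'\cup\bigcup h_i$, the $\phi_i$-pushoffs of the $\ell_i$ bound disjoint disks, and these disks induce the framings $\phi_i$. So (3) is obtained from $V'\cup\bigcup h_i$ by attaching copies of $G_p$ along the pushoffs with framings $\phi_i+n_i$. Discarding the $h_i$ leaves a copy of $X(G_p)$.

Each original exterior component, after the modifications above, contains exactly one boundary component of $X(G_p)$. What remains of it is therefore connected. It contains a parallel copy of the original sum torus. ∎

## 6. The exotic families

We use Gompf's infinite order cork [G2, G3] in the following form. See [Y, Theorem 3.14 with $r=s=m=1$, Lemma 4.3, and the manifold $E'$ in the proof of Proposition 4.2].

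> There are a compact contractible $C$ whose double is $S^4$, a diffeomorphism $\tau$ of $\partial C$ equal to the identity on a 3-ball, and a Stein domain $E$ containing $C$ in its interior. The domain $E$ contains a torus of square zero that has nonzero intersection number with a closed surface in $E$. Regluing $C$ by $\tau^n$ gives, rel $\partial E$, the knot surgery on this torus with a twist knot $K_n$, where $\Delta_{K_n}(z)=1\pm n(z-2+z^{-1})$.

Let $\widehat X$ denote $X$ if $X$ is oriented, and its orientation double cover if $X$ is nonorientable.

**Proposition 6.1.** *Let $X$ be compact and connected with nonempty boundary. Suppose $\widehat X$ embeds in a closed symplectic 4-manifold so that each component of its exterior contains a sum torus. Then $X$ has property (E). The exotic manifolds can be chosen to have hyperbolic boundary and to embed smoothly in one another.*

*Proof.* Form $X'=X\natural C$ along a 3-ball fixed by $\tau$. Extend $\tau$ by the identity to a diffeomorphism $f$ of $\partial X'$. By (F1), $f$ extends to a homeomorphism $\Phi$ of $X'$ that is the identity on $X$.

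**Step 1: no nonzero power of $f$ extends to a diffeomorphism of $X'$.** The manifold $\widehat{X'}$ is $X\natural C$ in the oriented case and $\widehat X\natural C\natural(-C)$ in the nonorientable case.

Use Lemma 2.1 to insert $E$ in the appropriate exterior component of $\widehat X$. We obtain a closed symplectic manifold $Z$ with $b^+>1$. In the nonorientable case, also place $-C$ in a small ball in the appropriate exterior component, using the embedding $-C\subset C\cup-C=S^4$. Joining these pieces to $\widehat X$ by thickened arcs embeds $\widehat{X'}$ in $Z$.

Reglue $\widehat{X'}$ by $f^n$, or by its canonical lift in the nonorientable case. The result is $Z_{K_n}$, possibly summed with a homotopy sphere.

Suppose $f^n$ extends smoothly over $X'$ for some $n\neq0$. Then so do all the $f^{jn}$, and the extensions lift canonically to the orientation cover. So all the corresponding regluings give $Z$ again, and $\|Z_{K_{jn}}\|=\|Z\|$ for every $j$. This contradicts Lemma 2.2.

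**Step 2: making the boundary hyperbolic.** Let $Y$ be a component of $\partial X'$. Attach a 1-handle to $Y\times I$ so that the upper boundary is $Y\#(S^1\times S^2)$.

By Myers [My], every loop in a closed connected 3-manifold, orientable or not, is homotopic to a knot with hyperbolic complement. Apply this to $S^1\times\mathrm{pt}$ and attach a 2-handle along the resulting knot. For large framings the new boundary is hyperbolic. This is Thurston's Dehn surgery theorem, applied equivariantly to the orientation cover if $Y$ is nonorientable.

Let $P$ be the union of these cobordisms over all components $Y$. The handles cancel homotopically, so $P$ deformation retracts onto $\partial X'$. In $P\times I$ they cancel geometrically, because homotopic circles in a 4-manifold are isotopic. Restricting to the boundary of $P\times I$ gives
$$P\cup\overline P\cong\partial X'\times I\quad\text{rel the lower boundary},\tag{4}$$
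where $\overline P$ is $P$ turned upside down.

The upper boundary $\partial_+P$ has finite mapping class group. This follows from Mostow rigidity and the fact that homotopic diffeomorphisms of a closed hyperbolic 3-manifold are isotopic. See [GMT], and [Hat] for the nonorientable case, which is Haken.

Put $X_n=X'\cup_{f^n}P$. Each $X_n$ is a modification of $X$.

**Step 3: each diffeomorphism type occurs finitely often.** Suppose infinitely many $X_n$ are diffeomorphic. Since $\partial_+P$ has finite mapping class group, there are $n\ne l$ and a diffeomorphism $X_n\to X_l$ equal to the identity on $\partial_+P$. Extend it by the identity over $\overline P$. By (4), we obtain a diffeomorphism of $X'$ that restricts to $f^{\,n-l}$ on the boundary. This contradicts Step 1.

**Step 4: genus functions.** The map $\Phi^{\,n-l}\cup\mathrm{id}_P:X_n\to X_l$ is a homeomorphism equal to the identity on $X$. Identify every $H_2(X_n)$ with $H_2(X)$ by inclusion. This homeomorphism then induces the identity on $H_2$.

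By (4), there are smooth embeddings
$$X_n\subset X_n\cup\overline P\cong X'\subset X_l ,$$
and they also induce the identity on $H_2$. An embedding cannot increase the minimal genus of a class. Such embeddings exist in both directions, so the genus functions of $X_n$ and $X_l$ agree. ∎

The last step uses only monotonicity under embeddings. So in the oriented case the homeomorphisms preserve every invariant of genus function type in the sense of [Y].

**Proof of Theorem A.** (1) By Proposition 4.1, for all large $k$ we have $X\#kH\approx X^1$, where $X^1$ is a well capped manifold with 1- and 2-handles attached as in Proposition 5.2. By Lemma 5.1(1), $X^1(G_p)$ is a modification of $X\#kH$. By Propositions 5.2 and 6.1 it has property (E) for large $p$. Hence so does $X\#kH$.

(2) If $X$ is an oriented 2-handlebody, apply the same argument with $X^1=X$ and $V=B^4$.

Suppose $X$ is a nonorientable 2-handlebody. Replace each of its 2-handles by $G_p^*$. The result $X^*$ is a modification of $X$.

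The cover $\widehat X$ is a connected oriented 2-handlebody. The cover $\widehat{X^*}$ is obtained from it by replacing each 2-handle, compatibly with the orientation, by $G_p^*$ or $\overline{G_p^*}$. By Lemma 5.1(2), $\widehat{X^*}$ embeds in $\widehat X(G_p)$.

For large $p$, Proposition 5.2 with $V=B^4$ embeds $\widehat X(G_p)$ in a closed symplectic manifold, disjointly from a sum torus. The boundary of $\widehat{X^*}$ is connected, so its exterior is connected and contains this torus. Proposition 6.1 shows that $X^*$, and hence $X$, has property (E).

In all cases the last sentence of Theorem A follows from Proposition 6.1. ∎
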